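# A sharp feedback threshold for zero-lag synchronization of cortical neurons with time delays

Claude

*Autonomous unpublished manuscript*

## Abstract

Synchronization of neurons linked only through a noisy middle neuron is studied analytically. The middle neuron drives any number of identical outer neurons with weak strength $\delta$. The feedback it receives may be nonlinear, history dependent and arbitrarily delayed, and is measured by the relative entropy rate $h$ between its activity with and without feedback. A sharp threshold is proved at $h=\Lambda\delta^2$. Below it, every feedback leaves the outer neurons synchronizing almost surely, exponentially fast and from all initial phases. Above it, some feedback prevents synchronization. The constant $\Lambda$ is given by a variational formula in the phase response curve and the power spectrum of the middle neuron. For the class I normal form the threshold is one quarter of the feedback-free synchronization rate, but in general it can be much smaller. For the cortical model of Landsman and Schwartz, with noise added to the middle neuron, the result gives a delay-independent bound on the ratio of feedback to forward coupling that guarantees synchrony. Faster synapses are shown to raise the threshold.

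## I. Introduction

Distant cortical areas can fire with no measurable lag, although signals take many milliseconds to travel between them [1]. One explanation is that both areas exchange signals with a third, such as the thalamus. The projections in such a circuit are typically unequal, with a strong forward drive and a weaker return.

Landsman and Schwartz [2] modeled this arrangement by three cortical neurons in a line. They observed zero-lag synchrony of the outer pair numerically. By linearizing about the synchronous state over one synaptic pulse, they argued that fast synapses synchronize the pair at arbitrarily weak coupling, whatever the initial phase. The feedback does not enter that calculation. Related simulations of relay circuits appear in [3–5], and Ref. [6] analyzes which delays and synaptic strengths allow phase-locked zero-lag states.

Without feedback, an irregular middle neuron is a source of common noise, which is known to synchronize oscillators [7]. The Lyapunov exponent for weak colored noise was derived in [8], and the diffusion of the phase difference in [9]. Particular interactions have been added to this picture, including linear delayed feedback [10] and global coupling [11]. Stimuli of least energy that desynchronize neurons were designed in [12], and information bounds for the control of general stochastic systems were given in [13]. To our knowledge, none of this work determines how much feedback of unknown form a relay can tolerate.

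That question is answered here for weak coupling. The answer is a nonlinear, almost sure result for the full equations. It holds for all delays, initial phases and numbers of outer neurons, and its constant is optimal. The feedback-free exponent and diffusion coefficient that appear in it are those of [8,9]. The new result is the threshold.

Several classical ideas are used: perturbed test functions [14], powers of the distance as Lyapunov functions for two-point motions [15], and the link between relative entropy costs, principal eigenvalues and exponential reweighting [16,17].

Section II sets up the model and states the results. Section III contains the proofs, and Section IV concludes.

## II. Basic Model and Results

The model of [2] is built from Wilson's neocortical neuron [18], with $\tau_R=5.6$ and

$$F(V,R)=-(17.81+47.58V+33.8V^2)(V-0.48)-26R(V+0.95),$$
$$R_\infty(V)=1.29V+0.79+3.3(V+0.38)^2 .$$

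Each of $N\ge2$ outer neurons obeys

$$\begin{aligned}
\dot V_i&=F(V_i,R_i)+I_s+\delta g_i(E_{syn}-V_i), & \tau_R\dot R_i&=R_\infty(V_i)-R_i,\\
\tau_{syn}\dot f_i&=-f_i+u(t-\tau_d), & \tau_{syn}\dot g_i&=-g_i+f_i .
\end{aligned}\tag{1}$$

The middle neuron, or hub, has state $\zeta=(V,R)$. Its output $u$ is $1$ when $V>\Omega=-0.2$ and $0$ otherwise. It obeys

$$dV=[F(V,R)+I_2+J(t)]\,dt+\sigma\,dB_t,\qquad \tau_R\dot R=R_\infty(V)-R, \tag{2}$$

where $B$ is a Brownian motion. The hub voltage is reflected at the reversal potentials $-0.95$ and $0.48$, and $R$ lies in the range of $R_\infty$ on this interval.

In [2], $\sigma=0$ and $J=\delta_2\,g\,(E_{syn}-V)$, where the conductance $g\in[0,1]$ is driven by the delayed outer voltages. Here $J$ may be any current that depends only on the past.

The main theorem holds for the more general system

$$\dot X_i=\mathbf F(X_i)+\delta\,u(t)\,\mathbf G(X_i). \tag{3}$$

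Equation (1) takes this form with $X=(V,R,\delta f,\delta g)$, once the clocks of the outer neurons are shifted by $\tau_d$. The shift moves the forward delay into the feedback path. Three hypotheses are made.

**(H1)** $\mathbf F$ and $\mathbf G$ are smooth, and $\dot X=\mathbf F(X)$ has an exponentially stable limit cycle $\Gamma$ of angular frequency $\omega$.

**(H2)** Without feedback, the hub is a time-homogeneous Markov process $\zeta_t$. Its law converges in total variation to a stationary law $\mu$, exponentially fast and uniformly in the initial state. The output $u(t)\in[0,1]$ is a measurable function of $\zeta_t$.

Let $\theta$ be the asymptotic phase, and let $z(\theta)=\nabla\theta\cdot\mathbf G|_\Gamma=\sum_k z_ke^{ik\theta}$ be the phase response curve. Let $S(\nu)=\int_{\mathbb R}\mathrm{Cov}_\mu(u(0),u(t))e^{i\nu t}dt$ be the spectrum of the hub without feedback. Put $d_k=|z_k|^2S(k\omega)$ for $k\ge1$.

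**(H3)** The indices $k$ with $d_k>0$ have greatest common divisor $1$.

Define

$$D(\varphi)=2\sum_{k\ge1}d_k(1-\cos k\varphi),\qquad A=\sum_{k\ge1}k^2d_k,\qquad 
\Lambda=\inf_{0\ne w\in C_c^\infty(0,2\pi)}\frac{\int_0^{2\pi}w'^2\,d\varphi}{\int_0^{2\pi}w^2/D\,d\varphi}. \tag{4}$$

Write $\rho=\min(\varphi,2\pi-\varphi)$. The function $D$ is smooth and symmetric about $\pi$, and $D/\rho^2\to A$ as $\rho\to0$. By (H3), $c\rho^2\le D\le A\rho^2$ for some $c>0$. Hardy's inequality $\int w'^2\ge\frac14\int w^2/\rho^2$, whose constant is sharp, then gives

$$0<\Lambda\le A/4 .$$

### A. The effect of delayed feedback on synchronization

Choose the unit of time so that $\omega/2\pi$ is irrational, and let $\mathcal H_n$ be the history up to time $n$. A feedback changes the conditional law of the hub path on $[n,n+1]$ given $\mathcal H_n$. Let $h_n$ be the relative entropy of that law with respect to the feedback-free law started from $\zeta_n$, and put

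$$h=\limsup_{n\to\infty}\frac1n\sum_{j<n}h_j .$$

For the hub (2), Girsanov's theorem gives

$$h_n\le\frac1{2\sigma^2}\,\mathbb E\Big[\int_n^{n+1}J^2dt\,\Big|\,\mathcal H_n\Big]. \tag{5}$$

Thus $h\le J_{rms}^2/2\sigma^2$, where $J_{rms}^2$ is the upper time average of these conditional expectations.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) Fix $0\le\kappa<\Lambda$, $\eta>0$ and a compact subset $\mathcal K$ of the basin of $\Gamma$. There is $\delta_0>0$, independent of $N$, the delays and the feedback, with the following property. If $0<\delta<\delta_0$, the outer neurons start in $\mathcal K$, and $h\le\kappa\delta^2$ almost surely, then almost surely, for all $i,j$,*

$$\limsup_{t\to\infty}\frac1t\log|X_i(t)-X_j(t)|\le-\delta^2\big(A-2\sqrt{A\kappa}-\eta\big). \tag{6}$$

*If the two neurons start at distinct points of $\Gamma$, the corresponding lower limit is at least $-\delta^2(A+2\sqrt{A\kappa}+\eta)$.*

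*(b) Fix $\kappa>\Lambda$. There are $c,\delta_0>0$ such that, for $0<\delta<\delta_0$ and any delays, some causal feedback has the following property. If $X_1$ and $X_2$ start at distinct points of $\Gamma$, then almost surely $h\le\kappa\delta^2$ and $\limsup_{t\to\infty}|X_1-X_2|\ge c$.*

Since $\kappa<A/4$ in (a), the right side of (6) is negative for small $\eta$. The least feedback able to prevent synchrony therefore has $h=(\Lambda+o(1))\delta^2$ as $\delta\to0$, whatever the delays.

### B. The effect of the coupling strengths in the cortical model

Let $Z_V(\theta)$ be the phase response of an uncoupled outer neuron to voltage perturbations. Its response to a conductance is $z^0(\theta)=Z_V(\theta)(E_{syn}-V(\theta))$.

**Corollary 2.** *Consider (1) and (2) with any $\sigma>0$ and $\tau_{syn}>0$. Suppose that the uncoupled outer neuron has an exponentially stable limit cycle, and that $z^0$ has least period $2\pi$. The second condition holds for all but finitely many $E_{syn}$.*

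*Then Theorem 1 applies, and the feedback in part (b) can be realized by a current $J$. The critical feedback current is*

$$J_{rms}=\big(\sigma\sqrt{2\Lambda}+o(1)\big)\,\delta .$$

*In particular, for the synaptic feedback of [2], any fixed ratio*

$$\frac{\delta_2}{\delta}<\frac{\sigma\sqrt{2\Lambda}}{\Delta V},\qquad \Delta V=\max_{-0.95\le V\le0.48}|E_{syn}-V|, \tag{7}$$

*gives almost sure exponential synchronization for all sufficiently small $\delta$. This holds uniformly in $N$, the delays and the time constant of the feedback synapse.*

Inequality (7) makes quantitative the assumption in [2] that the forward projection is the stronger one. By the two bounds in Theorem 1(a), the rate is of order $\delta^2$. The contraction factor $e^{-\delta}$ per pulse found in [2] therefore does not accumulate from pulse to pulse.

The noise cannot be dropped. Take $\sigma=\delta_2=0$ and a hub of period $T$, with $\omega T\notin2\pi\mathbb Z$. The outer conductance is then asymptotically $T$-periodic, with values in $[0,1]$. For this periodic conductance, if $(V_1,R_1)(t)$ is a solution starting on the cycle, so is $(V_1,R_1)(t+T)$. The two phases differ by $\omega T+O(\delta)$ at all times, uniformly in $\tau_{syn}$. For small $\delta$ these two neurons never synchronize, however fast the synapse. This is the familiar absence of locking outside an Arnold tongue.

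### C. The effect of the synaptic time constant and the phase response

A unit impulse in $u$ produces the conductance $(t/\tau_{syn}^2)e^{-t/\tau_{syn}}$. Hence $z_k=z_k^0/(1-ik\omega\tau_{syn})^2$, and

$$d_k=\frac{|z_k^0|^2\,S(k\omega)}{(1+k^2\omega^2\tau_{syn}^2)^2}. \tag{8}$$

If $\tau_{syn}$ is lowered from $\tau'$ to $\tau$, every $d_k$ is multiplied by at least $[(1+\omega^2\tau'^2)/(1+\omega^2\tau^2)]^2>1$. By (4), so are $A$ and $\Lambda$. Faster synapses thus strictly increase both the feedback-free rate and the tolerance to feedback. This agrees with the trend seen numerically in [2].

The first harmonic gives an explicit lower bound on $\Lambda$. The function $w_0=\sqrt{\sin(\varphi/2)}$ satisfies $-w_0''/w_0\ge1/[16\sin^2(\varphi/2)]$. For $w\in C_c^\infty(0,2\pi)$,

$$\int w'^2+\int (w_0''/w_0)\,w^2=\int w_0^2\,[(w/w_0)']^2\ge0 .$$

Since $D\ge4d_1\sin^2(\varphi/2)$, it follows that

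$$d_1/4\le\Lambda\le A/4 . \tag{9}$$

For the class I normal form, $z^0\propto1-\cos\theta$ [19]. The two bounds then coincide, and $\Lambda=A/4$.

In general the Lyapunov exponent $-A\delta^2$ does not determine the threshold. Suppose that only $d_1$ and $d_2$ are nonzero, and let $d_1\to0$ with $d_2$ fixed. Then $\int w^2/D\to\infty$ for any $w$ with $w(\pi)\neq0$. So $\Lambda\to0$ while $A\ge4d_2$.

## III. Analysis of synchronization for weak coupling

Below, $\mathbb E_\zeta$ denotes expectation without feedback, starting from $\zeta$. Constants are uniform in the hub path, the state and small $\delta$. They never depend on the feedback, the delays or $N$.

### A. Reduction to a map

The asymptotic phase is smooth near $\Gamma$ [20]. By Floquet theory, transverse coordinates $a$ can be chosen so that (3) becomes

$$\dot\theta=\omega+\delta uZ(\theta,a),\qquad \dot a=\Phi(\theta,a)+\delta u\Psi(\theta,a).$$

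Here $Z(\theta,0)=z(\theta)$ and $\Phi(\theta,0)=0$. Near $a=0$, the symmetric part of $\partial_a\Phi$ is at most $-b<0$, so $d|a|/dt\le-b|a|+C\delta$.

For small $\delta$ and any input, continuous dependence brings every orbit from $\mathcal K$ into this neighborhood. The orbit then enters, and stays in, the tube $a=\delta y$, $|y|\le K=2C/b$. In the variables $(\theta,y)$ the equations are smooth in $\delta$ down to $\delta=0$, where they are affine in $y$.

Let $\bar u$ be the stationary mean of $u$. Let $z^\sharp$ be a periodic solution of $\omega\,dz^\sharp/d\theta=z-z_0$, and put

$$Y(\theta,\zeta)=\int_0^\infty\big(\mathbb E_\zeta u(s)-\bar u\big)z(\theta+\omega s)\,ds,\qquad 
\psi=\theta+\delta\,[\,Y(\theta,\zeta)-\bar u z^\sharp(\theta)\,].$$

By (H2), $Y$ and all its $\theta$-derivatives are bounded. So $\psi$ is a valid phase coordinate for small $\delta$. Expanding the time-one map in $\delta$ gives, with or without feedback,

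$$\psi_{n+1}=\psi_n+\omega+\delta\bar uz_0+\delta M_n(\psi_n)+\delta^2\beta_n(\psi_n,y_n,\delta),\qquad y_{n+1}=T_n(\psi_n,y_n,\delta), \tag{10}$$

where

$$M_n(\psi)=\int_0^1(u(n+s)-\bar u)\,z(\psi+\omega s)\,ds+Y(\psi+\omega,\zeta_{n+1})-Y(\psi,\zeta_n).$$

The subscript $n$ indicates dependence on the hub path on $[n,n+1]$. The map (10) has the following properties.

- $M_n$, $\beta_n$ and $T_n$ have bounded derivatives of every order.
- $\mathbb E_\zeta M_0(\psi)=0$, by the Markov property.
- $\|\partial_yT_n\|\le\gamma$ for a constant $\gamma\in(e^{-b},1)$.
- At $\delta=0$, $\beta_n$ is affine in $y$ and $T_n=\Pi(\psi)y+q_n(\psi)$, with $\Pi$ deterministic.

Consider two outer neurons. Let $\varphi=\psi^{(2)}-\psi^{(1)}$ mod $2\pi$ and $e=|y^{(2)}-y^{(1)}|$. By (10), one step changes $\varphi$ by at most $C\delta\rho_n+C\delta^2e_n$, and $e_{n+1}\le\gamma e_n+C\rho_n$. Put $L=2C/(1-\gamma)$, and call the set $e\le L\rho$ the *cone*.

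Outside the cone, $e_{n+1}\le\frac{1+\gamma}2e_n$ and $\rho_n<e_n/L$. A pair that never enters the cone thus converges at a rate independent of $\delta$, and satisfies (6).

Inside the cone,

$$e_{n+1}\le\tfrac{1+\gamma}2L\rho_n,\qquad |\varphi_{n+1}-\varphi_n|\le C'\delta\rho_n. \tag{11}$$

So the cone is invariant for small $\delta$. In it, $|X_1-X_2|$ is comparable to $\rho$, and this distance changes by a bounded factor between integer times. If $\rho=0$, the two neurons coincide forever. Otherwise $\varphi_n\in(0,2\pi)$ for all later $n$, which we assume from now on. A pair starting at distinct points of $\Gamma$ has $e=0$ and is in this case from the start.

### B. Averaging

Call a positive function $w\in C^3(0,2\pi)$ *admissible* if $|w^{(j)}|\le Cw/\rho^j$ for $j=1,2,3$. For such $w$, the ratio $Dw''/w$ is bounded. By (11), $w(\varphi_{n+1})/w(\varphi_n)=1+O(\delta)$.

Let $P$ be the one-step expectation operator, without feedback, of the joint state of the pair and the hub.

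**Lemma 3.** *Let $w$ be admissible and $\varepsilon>0$. For all small $\delta$, there is a function $W$ of the joint state such that, throughout the cone,*

$$\frac12\le\frac W{w}\le2,\qquad\Big|\log\frac{PW}{W}-\delta^2\frac{Dw''}{w}\Big|\le\varepsilon\delta^2. \tag{12}$$

*Proof.* **Step 1: expansion.** Write $\xi=(\psi,y)$ and

$$v(\psi,\varphi,\zeta)=\tfrac12\,\mathbb E_\zeta\big[M_0(\psi+\varphi)-M_0(\psi)\big]^2 .$$

Then $|v|+|\partial_\psi v|\le C\rho^2$ and $|\partial_\varphi v|\le C\rho$. Taylor's formula and $\mathbb E_\zeta M_0=0$ give

$$Pw-w=\delta^2\Big\{w'\,\mathbb E_\zeta\big[\beta_0(\xi^{(2)},\delta)-\beta_0(\xi^{(1)},\delta)\big]+w''v(\psi^{(1)},\varphi,\zeta)\Big\}+O(\delta^3w).$$

Sum this identity along $m$ steps, with $m$ fixed. In the braces, replace the trajectories by those of (10) at $\delta=0$, with the same initial data and hub path. The errors are as follows.

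- The phase difference changes by $O_m(\delta\rho)$, and $\psi^{(1)}$ by $O_m(\delta)$.
- Hence $w'$, $w''$ and $v$ change by $O_m(\delta w/\rho)$, $O_m(\delta w/\rho^2)$ and $O_m(\delta\rho^2)$.
- The difference of the $\beta_n$ changes by $O_m(\delta\rho)$. This is because the $n$-step map has bounded mixed derivatives in $(\xi,\delta)$, and $|\xi^{(2)}-\xi^{(1)}|\le(1+L)\rho$.

Therefore

$$P^mw-w=\delta^2\sum_{n<m}\Big\{w'\big[b_n(\xi^{(2)},\zeta)-b_n(\xi^{(1)},\zeta)\big]+w''\,Q^nv\Big\}+O_m(\delta^3w). \tag{13}$$

Here $b_n(\xi,\zeta)$ is the expectation of $\beta_n(\xi_n,0)$ along the $\delta=0$ dynamics, and $Qk(\psi,\zeta)=\mathbb E_\zeta k(\psi+\omega,\zeta_1)$.

**Step 2: time averages.** Let $k(\psi,\zeta)$ be bounded, and Lipschitz in $\psi$ uniformly in $\zeta$. By (H2),

$$Q^nk=\int k(\psi+n\omega,\cdot)\,d\mu+O(e^{-cn}).$$

Since the rotation by $\omega$ is irrational,

$$\frac1m\sum_{n<m}Q^nk\to\langle k\rangle:=\frac1{2\pi}\iint k\,d\mu\,d\psi . \tag{14}$$

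The convergence is uniform in $(\psi,\zeta)$. It is also uniform over functions with a common bound and Lipschitz constant.

**Step 3: the diffusion term.** Applying (14) to $v/\rho^2$ gives $m^{-1}\sum_{n<m}Q^nv=\langle v\rangle+o(1)\rho^2$, uniformly in $\varphi$.

To compute $\langle v\rangle$, take the hub stationary and $\psi$ uniform. The variables $M_n(\psi+n\omega+\varphi)-M_n(\psi+n\omega)$ are martingale differences with mean square $2\langle v\rangle$. Their sum over $n<m$ is

$$\int_0^m(u(s)-\bar u)\big[z(\psi+\varphi+\omega s)-z(\psi+\omega s)\big]ds+O(1).$$

By Parseval's identity, the mean square of this sum, divided by $m$, tends to

$$\sum_{k\ne0}|z_k|^2|e^{ik\varphi}-1|^2S(k\omega)=2D(\varphi).$$

Hence $\langle v\rangle=D$.

**Step 4: the drift term.** Since the $\delta=0$ dynamics is affine in $y$, we can write $b_n=r_n(\psi,\zeta)+s_n(\psi,\zeta)\cdot y$. The Markov property gives

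$$s_{n+1}=\Pi^{\mathsf T}Qs_n,\qquad r_{n+1}=Qr_n+\ell_n,\qquad \ell_n=\mathbb E_\zeta\big[s_n(\psi+\omega,\zeta_1)\cdot q_0(\psi)\big].$$

Since $\|\Pi\|\le\gamma$, the functions $s_n$, $\ell_n$ and their first two $\psi$-derivatives are $O((1+n)^2\gamma^n)$. Moreover,

$$\partial_\psi r_n=Q^n\partial_\psi r_0+\sum_{j<n}Q^{n-1-j}\partial_\psi\ell_j .$$

Each $\psi$-derivative on the right has mean zero. Apply (14) to each term and use the summable bound on $\partial_\psi\ell_j$. This shows that $m^{-1}\sum_{n<m}\partial_\psi r_n\to0$ uniformly.

The whole $\xi$-gradient of $m^{-1}\sum_{n<m}b_n$ therefore tends to zero uniformly. The drift term in (13), divided by $m\delta^2$, is thus $o(1)\rho|w'|=o(1)w$.

**Step 5: the function $W$.** Put $W=m^{-1}\sum_{j<m}P^jw$. Then $W=w(1+O_m(\delta))$, and

$$PW-W=\frac{P^mw-w}m=\delta^2\big[Dw''+o(1)w\big]+O_m(\delta^3w),$$

where $o(1)\to0$ as $m\to\infty$, independently of $\delta$. Choosing first $m$ large and then $\delta$ small proves (12). ∎

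### C. Feedback below the threshold

For probability laws $\mathsf p,\mathsf q$ and a bounded function $U$, the Donsker–Varadhan inequality [16] states that

$$\mathbb E_{\mathsf p}U\le \mathrm{KL}(\mathsf p\|\mathsf q)+\log\mathbb E_{\mathsf q}e^U .$$

Equality holds when $d\mathsf p/d\mathsf q\propto e^U$.

Let $W_n$ be the value of $W$ at time $n$. Given $\mathcal H_n$, the value $W_{n+1}$ is a function of the next piece of hub path, and $\log(W_{n+1}/W_n)$ is uniformly bounded. Hence, under any feedback,

$$\mathbb E\big[\log(W_{n+1}/W_n)\mid\mathcal H_n\big]\le h_n+\log(PW/W)_n. \tag{15}$$

Sum (15) from the time of entry into the cone. The strong law for bounded martingale differences and (12) give, almost surely,

$$\log w(\varphi_n)\le\sum_{j<n}\Big[h_j+\delta^2\frac{Dw''}{w}(\varphi_j)+\varepsilon\delta^2\Big]+o(n). \tag{16}$$

*Convergence.* Choose $\kappa<\kappa_1<\Lambda$, and let $w$ solve

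$$Dw''=-\kappa_1w,\qquad w(\pi)=1,\quad w'(\pi)=0 .$$

This solution is symmetric about $\pi$. Suppose it had zeros in $(0,2\pi)$. Its restriction to the interval between the two zeros nearest $\pi$, extended by zero, would have quotient $\kappa_1<\Lambda$ in (4). That is impossible.

So $w$ is positive, and hence concave. Concavity gives $\rho/\pi\le w\le1$ and $|w'|\le w/\rho$. The differential equation, together with $D\ge c\rho^2$ and $|D'|\le C\rho$, gives the required bounds on $w''$ and $w'''$. Thus $w$ is admissible. With $\varepsilon<\kappa_1-\kappa$, Eq. (16) gives $w(\varphi_n)\to0$, and therefore $\rho_n\to0$.

*Rate.* Now take an admissible $w$ equal to $\rho^p$ near both ends of the interval. Since $\rho_n\to0$, we have $(Dw''/w)(\varphi_n)\to Ap(p-1)$. Then (16) gives

$$\limsup_{n\to\infty}\frac pn\log\rho_n\le\delta^2\big[\kappa+Ap(p-1)+\varepsilon\big].$$

Assume $\kappa>0$, and take $\varepsilon\le\eta|p|$. The choice $p=\sqrt{\kappa/A}$ gives (6), and $p=-\sqrt{\kappa/A}$ gives the lower bound. The case $\kappa=0$ follows by using a small positive $\kappa$ and a smaller $\eta$. The argument applies to each pair with the same $\delta_0$, which proves Theorem 1(a). ∎

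### D. Feedback above the threshold

Choose a function in $C_c^\infty(0,2\pi)$ whose quotient in (4) is below $\kappa$. Let $\chi\in C_c^\infty(0,2\pi)$ satisfy $0\le\chi\le1$ and equal $1$ on the support of that function. Let $w\ge0$ minimize

$$\int w'^2\Big/\int\chi w^2/D$$

over $H_0^1(0,2\pi)$. The minimum $\kappa_2$ is below $\kappa$, and $Dw''=-\kappa_2\chi w$. So $w$ is smooth, concave, positive inside the interval, and linear near both ends. In particular it is bounded and admissible.

Take $W$ from Lemma 3, with $\varepsilon<\min(\kappa-\kappa_2,A/32)$. Define the feedback as follows: given $\mathcal H_n$, the hub path on $[n,n+1]$ has its feedback-free law weighted by $W_{n+1}/(PW)_n$.

This feedback is causal for any delay. The weight depends only on the hub's own path and on the outer states at time $n$. Those states are determined, through (3), by their delayed values and the hub's own past. During the finitely many steps before the first delayed values arrive, no feedback is applied.

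*Size of the feedback.* For this law, (15) is an equality. Hence

$$h_n\le\mathbb E\big[\log(W_{n+1}/W_n)\mid\mathcal H_n\big]+(\kappa_2+\varepsilon)\delta^2 .$$

Since $W$ is bounded above, summation and the martingale strong law give $h\le\kappa\delta^2$ almost surely.

*Failure of synchronization.* Let $\tilde w$ be admissible and equal to $\rho^{1/2}$ near both ends. Let $\tilde W$ be given by Lemma 3 with the same $\varepsilon$. Choose $c_1>0$, independent of $\delta$, such that $w''=0$ and $D\tilde w''/\tilde w\le-A/8$ for $\rho\le c_1$. Under the feedback, whenever $\rho_n\le c_1$,

$$\mathbb E\Big[\frac{\tilde W_{n+1}}{W_{n+1}}\,\Big|\,\mathcal H_n\Big]=\frac{(P\tilde W)_n}{(PW)_n}\le e^{-A\delta^2/16}\,\frac{\tilde W_n}{W_n}.$$

On the set $\rho\le c_1$, the ratio $\tilde W/W$ is comparable to $\rho^{-1/2}$, so it is bounded below. The conditional probability of remaining in this set for $l$ further steps is therefore at most $C(\tilde W_n/W_n)e^{-A\delta^2l/16}$, which tends to zero.

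Hence $\rho_n>c_1$ infinitely often, almost surely. This proves Theorem 1(b). ∎

### E. The cortical neurons

It remains to prove Corollary 2. Hypothesis (H1) holds because the synaptic variables decay exponentially and do not depend on $(V_i,R_i)$.

*Mixing.* Set $J=0$ in (2). Compare this hub with a reference system in which $V$ is a reflected Brownian motion and $R$ obeys the same equation. The drift in (2) is bounded. By Girsanov's theorem, the two path laws on a bounded time interval are equivalent, with both densities bounded in $L^2$ uniformly in the initial state.

Let $V_*=-0.7$ and $\zeta_*=(V_*,R_\infty(V_*))$. Note that $V_*<\Omega$ and $R_\infty'(V_*)\ne0$. In the reference system, with probability bounded below, $V$ approaches $V_*$ within unit time and then stays near it for any prescribed time. This brings $\zeta$ into any given neighborhood of $\zeta_*$ at a fixed time.

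On the next unit interval, write

$$B_s=x_1s+x_2\sin\pi s+B^0_s,$$

where $x_1$, $x_2$ and $B^0$ are independent and Gaussian. For initial state $\zeta_*$ and $B^0=0$, the map from $(x_1,x_2)$ to the final state sends $0$ to $\zeta_*$. Its Jacobian there is triangular, with nonzero diagonal entries

$$\sigma\qquad\text{and}\qquad\frac{\sigma R_\infty'(V_*)}{\tau_R}\int_0^1e^{-(1-s)/\tau_R}\sin\pi s\,ds .$$

The inverse function theorem applies uniformly for initial states near $\zeta_*$ and small $B^0$. So at some fixed time $t_0$, from every initial state, the reference law dominates a fixed multiple of the uniform law $\lambda$ on a disc around $\zeta_*$.

By the Cauchy–Schwarz inequality, the true transition probability satisfies $P_{t_0}(\zeta,\mathcal A)\ge c\lambda(\mathcal A)^2$ for every measurable set $\mathcal A$. Either $\mathcal A$ or its complement has $\lambda$-measure at least $1/2$. Hence

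$$|P_{t_0}(\zeta,\mathcal A)-P_{t_0}(\zeta',\mathcal A)|\le1-c/4 .$$

This contraction in total variation gives (H2). The lower bound also shows that $\mu$ charges every neighborhood of $\zeta_*$.

*Positivity of the spectrum.* For $\nu\ne0$, put

$$Y_\nu(\zeta)=\int_0^\infty(\mathbb E_\zeta u(s)-\bar u)e^{i\nu s}ds .$$

This function is continuous, because solutions depend continuously on $\zeta$ and $V_s$ has no atom at $\Omega$ for $s>0$. The martingale

$$m_t=\int_0^t(u-\bar u)e^{i\nu s}ds+e^{i\nu t}Y_\nu(\zeta_t)-Y_\nu(\zeta_0)$$

has mean square $tS(\nu)$ in the stationary state. Suppose that $S(\nu)=0$, so that $m_t=0$ almost surely.

Let $l=1/|\nu|$, and consider two events on which $\zeta_0$ is near $\zeta_*$. On the first, $V$ stays near $V_*$ throughout $[0,t]$. On the second, $V$ spends at least half of $[0,l]$ above $\Omega$, and stays near $V_*$ on $[l,t]$. Both events have positive probability. For large $t$ and small tolerances, $\zeta_t$ is as close to $\zeta_*$ as desired on both.

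Since $m_t=0$ and $Y_\nu$ is continuous, the values of $\int_0^tue^{i\nu s}ds$ on the two events must then be arbitrarily close. But this integral vanishes on the first event, and has real part at least $(l/2)\cos1$ on the second. Hence $S(\nu)>0$. By (8), (H3) now holds exactly when $z^0$ has least period $2\pi$.

*The least period.* The function $Z_V$ is real analytic, and it is not identically zero. Indeed, let $Z_R$ be the phase response to $R$. If $Z_V\equiv0$, the adjoint equation gives $R_\infty'(V)Z_R\equiv0$, while the normalization gives $Z_R\dot R=\omega$. These force $V$ to be constant, which is impossible.

Suppose that $Z_V$ and $Z_VV$ had a common period $2\pi/j$ with $j\ge2$. Then $V$ would have this period. So would $R$, as the unique periodic solution of a stable linear equation driven by $V$. This contradicts the definition of the phase.

There is therefore a finite set of indices $k\geq1$, with greatest common divisor $1$, at each of which $Z_V$ or $Z_VV$ has a nonzero Fourier coefficient. At each such index, $z_k^0$ is a nonzero affine function of $E_{syn}$. All of these coefficients are thus nonzero except at finitely many values of $E_{syn}$.

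*Currents.* The weight used in Section III D is a functional of $B$ on $[n,n+1]$, bounded above and away from zero. By the martingale representation theorem, it equals

$$\exp\Big(\sigma^{-1}\int J\,dB-(2\sigma^2)^{-1}\int J^2dt\Big)$$

for an adapted $J$. By Girsanov's theorem, the weighted law is that of (2) with this current, and (5) holds with equality. Together with Theorem 1, this gives the critical current.

Finally, the synaptic feedback of [2] satisfies $|J|\le\delta_2\Delta V$. So (5) and Theorem 1(a) give (7). ∎

## IV. Conclusion

A relay of weakly driven neurons was analyzed with a noisy middle neuron and arbitrary delayed feedback. Zero-lag synchrony from all initial phases survives every feedback below the threshold $\Lambda\delta^2$, and can be destroyed just above it. The threshold depends neither on the delays nor on the number of outer neurons, and it rises as the synapses become faster. For the cortical model, it guarantees synchronization at arbitrarily weak coupling whenever the feedback is a sufficiently small fraction of the forward drive.

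The result has several limits. The outer neurons are identical, share one forward delay, and receive no independent noise. The bound $\delta_0$ is not explicit, and depends on the noise level and on $\tau_{syn}$. For Wilson's equations, the stable limit cycle seen numerically in [2] is assumed, and it has not been checked whether a particular $E_{syn}$ is among the finitely many exceptions. The threshold is sharp over all causal feedback laws, so for one prescribed synapse, condition (7) is sufficient but need not be necessary.
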